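\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{strategy}{Strategy}
\numberwithin{equation}{section}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\OP}{O_{\mathrm P}}
\newcommand{\eps}{\varepsilon}

\title[Cliques in the semi-random hypergraph process]{On constructing cliques\\ in the semi-random hypergraph process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In each round of the semi-random hypergraph process, a player is shown $r$ random vertices out of $n$ and completes them to an edge of size $s$.
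For all $2\le r<s<k$, we determine the order of magnitude of the number of rounds she needs to build a complete $s$-uniform hypergraph on $k$ vertices.
This closes the gap left by Behague, Pra{\l}at and Ruci\'nski, whose bounds agree for only finitely many $k$ when $r$ and $s$ are given.

The threshold is an explicit power of $n$, except for certain parameters at which it is smaller by a power of $\log n/\log\log n$.
For $3$-uniform cliques this first happens when $k=22$.
The proofs build on the counting argument and the nested-star strategies that Antoniuk, Espuny D\'iaz, Petrova and Stojakovi\'c developed for the budget-constrained random graph process.
\end{abstract}

\maketitle

\section{Introduction}

Several random graph processes hand part of the control to a player, and one asks how quickly she can then build a given structure.
This paper concerns the \emph{semi-random hypergraph process}.
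Fix integers $1\le r<s$ and start with the empty $s$-uniform hypergraph on $[n]=\{1,\dots,n\}$.
In each round, an $r$-subset of $[n]$ is drawn uniformly at random, independently of the past, and is \emph{offered} to a player called Builder.
She immediately extends it to an $s$-set of her choice, which is added as an edge; repeated edges are allowed.
We write $G_t$ for the hypergraph after $t$ rounds.
A \emph{strategy} is a rule that makes Builder's choices from the history of the process.

Let $H$ be a fixed $s$-uniform hypergraph.
A function $\tau^{(r)}(H)$ of $n$ is a \emph{threshold} for $H$ if the following two statements hold.
When $t=\omega(\tau^{(r)}(H))$, some strategy ensures that $G_t$ contains a copy of $H$ \emph{a.a.s.}, that is, with probability tending to $1$ as $n\to\infty$.
When $t=o(\tau^{(r)}(H))$, under every strategy $G_t$ a.a.s.\ contains no copy of $H$.

The graph case $(r,s)=(1,2)$ was suggested by Michaeli and first studied by Ben-Eliezer, Hefetz, Kronenberg, Parczyk, Shikhelman and Stojakovi\'c~\cite{BHKPSS}.
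Behague, Marbach, Pra{\l}at and Ruci\'nski~\cite{BMPR} introduced the hypergraph version and showed that $\tau^{(1)}(H)=n^{1-1/d}$, where $d$ is the degeneracy of $H$.
For $r\ge2$, the threshold has been open even for the clique $K_k^{(s)}$.
Behague, Pra{\l}at and Ruci\'nski~\cite{BPR} proved that
\begin{equation}\label{eq:BPR}
 n^{r-(k-s+r)/\binom ks}\ \le\ \tau^{(r)}\bigl(K_k^{(s)}\bigr)\ \le\ n^{r-(k-\ell)/\left(\binom ks-\binom \ell s\right)}
\end{equation}
for a certain integer $\ell\ge s-r$ depending on $r$, $s$ and $k$.
These bounds agree when
\[
 (k-s)\binom ks\le (k-s+r)\left(\binom{k-s+r}{r}-1\right).
\]
For given $r$ and $s$, this holds for only finitely many $k$; for $(r,s)=(2,3)$ it means $k\le5$.
The one further value known to us is $\tau^{(2)}(K_6^{(3)})=n^{16/9}$, a result reported in a footnote in~\cite{BPR}.
Graph cliques in a different variant of the process were recently studied by Akhmejanova and Kupavskii~\cite{AK}.

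We determine the threshold for every clique.
Fix $2\le r<s<k$, and for integers $0\le\ell\le k-r$ let
\[
 A_\ell=\frac{\binom ks-\binom{\ell+r}{s}+\binom{\ell}{s-r}}{k-\ell},
 \qquad
 B_\ell=\frac1r\left(\binom{\ell}{s-r}+\sum_{a=r+1}^{s}\binom{k-\ell}{a}\binom{\ell}{s-a}\right).
\]
Let $\ell^*$ be the least integer $\ell\ge s-r$ with $B_\ell\le A_{\ell+1}$.
Since $B_{k-r-1}=A_{k-r}$, we have $\ell^*\le k-r-1$.
Set
\[
 D=\max\{A_{\ell^*},B_{\ell^*}\}.
\]
We call $(r,s,k)$ \emph{exceptional} if $\ell^*\le k-r-2$ and $B_{\ell^*}=A_{\ell^*+1}$.

\begin{theorem}\label{thm:main}
Let $2\le r<s<k$ be fixed integers, and let
\[
 \tau=\begin{cases}
 n^{r-1/D}&\text{if $(r,s,k)$ is not exceptional,}\\[2pt]
 n^{r-1/D}\left(\dfrac{\log\log n}{\log n}\right)^{1/(rD)}&\text{if $(r,s,k)$ is exceptional.}
 \end{cases}
\]
If $t=o(\tau)$, then under every strategy $G_t$ a.a.s.\ contains no copy of $K_k^{(s)}$.
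If $t=\omega(\tau)$, then under some strategy $G_t$ a.a.s.\ contains one.
\end{theorem}

The two halves are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}.
For $(r,s)=(2,3)$, a direct calculation gives $2(k-\ell-1)(A_{\ell+1}-B_\ell)=(k-\ell-3)\bigl(k\ell-\binom{k-\ell}{3}\bigr)$, so the statement simplifies.

\begin{corollary}\label{cor:three}
Let $k\ge4$, let $\ell$ be the least positive integer with $\binom{k-\ell}{3}\le k\ell$, and let
\[
 D=\max\left\{\frac{\binom k3-\binom{\ell+2}{3}+\ell}{k-\ell},\ \frac{\binom{k-\ell}{3}+\ell}{2}\right\}.
\]
If $\binom{k-\ell}{3}<k\ell$, then $\tau^{(2)}(K_k^{(3)})=n^{2-1/D}$.
Otherwise, the threshold has the additional factor $(\log\log n/\log n)^{1/(2D)}$.
\end{corollary}

The first exponents are listed below; those for $k\le6$ agree with the known values.
\[
\begin{array}{c|ccccccc}
 k&4&5&6&7&8&9&10\\ \hline
 2-1/D&5/4&8/5&16/9&61/33&93/49&148/77&101/52
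\end{array}
\]
The first exceptional case is $k=22$, with threshold $n^{229/115}(\log\log n/\log n)^{1/230}$.
For large cliques, $D$ approaches the degeneracy, which is about $s$ times the value given by the lower bound in~\eqref{eq:BPR}.

\begin{corollary}\label{cor:large}
For fixed $2\le r<s$ and $k\to\infty$, we have $D=(1-o(1))\binom{k-1}{s-1}$.
\end{corollary}

Both halves of the proof start from ideas of Antoniuk, Espuny D\'iaz, Petrova and Stojakovi\'c~\cite{AEPS}, who worked with the budget-constrained random graph process.
They bound the number of partial copies that any strategy can produce by induction on the edge added last~\cite[Lemma~3.1]{AEPS}.
We run this induction on those partial copies that are determined by $r$ of their vertices, and stop when such a copy first becomes large.
An extremal lemma then shows that many edges of the clique are still missing.

Our strategy is a version of their nested stars~\cite[Section~5.2]{AEPS}, which keep a prescribed number of candidates for each of the first few vertices of the clique.
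The upper bound in~\eqref{eq:BPR} corresponds to keeping one candidate for each.
We keep as many as possible, subject to Builder being able to tell from an offered set which candidates it should serve.

\section{Notation and tools}\label{sec:tools}

The integers $2\le r<s<k$ are fixed, and implicit constants may depend on them.
We put $m=\binom ks$ and $L=\log n/\log\log n$, and take $\binom ab=0$ unless $0\le b\le a$.
Given disjoint sets $V_1,\dots,V_k\subseteq[n]$ and $S\subseteq[k]$, a \emph{map on $S$} is a function $\varphi$ on $S$ with $\varphi(v)\in V_v$ for all $v\in S$.
We write $X=\OP(K)$ if for every $\delta>0$ there is a $C$ such that $\PP[X>CK]\le\delta$ for all large $n$.

Define
\[
 W(f)=\binom fs-\binom{f-r}{s-r},\qquad
 N_\ell(f)=\sum_{a=0}^r\binom{f-\ell}{a}\binom{\ell}{s-a}.
\]
Among the $s$-subsets of an $f$-set, $W(f)$ counts those that do not contain a fixed $r$-set, and $N_\ell(f)$ counts those with at most $r$ elements outside a fixed $\ell$-set.
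For $h\ge1$, let $w_h=W(h+r)-W(h+r-1)$.
If $\rho$ is an $r$-set disjoint from $[h]$, then $w_h$ counts the $s$-subsets of $[h]\cup\rho$ that contain $h$ but not all of $\rho$.
Hence $w_h$ is non-decreasing, $w_h=0$ exactly when $h\le s-r$, and $w_1+\dots+w_h=W(h+r)$.

On $\{\ell+r,\dots,k\}$ the function $N_\ell$ is convex.
It is strictly convex if $\ell\ge s-r$, because of the term $a=r$.
The concave function $\Gamma_\ell(f)=m-N_\ell(f)+\binom{\ell}{s-r}$ satisfies
\begin{equation}\label{eq:ends}
 \Gamma_\ell(\ell+r)=(k-\ell)A_\ell,\qquad
 \Gamma_\ell(\ell+r+1)=(k-\ell-1)A_{\ell+1},\qquad
 \Gamma_\ell(k)=rB_\ell .
\end{equation}

\begin{lemma}\label{lem:numbers}
The following statements hold.
\begin{enumerate}
\item[(i)] Let $s-r-1\le\ell\le k-r-1$ and $d=\min\{A_{\ell+1},B_\ell\}$.
Then $\Gamma_\ell(f)\ge d(k+r-f)$ for $\ell+r+1\le f\le k$, with strict inequality for $\ell+r+1<f<k$.
\item[(ii)] We have $B_{\ell^*-1}>A_{\ell^*}$, and $w_h\le A_{\ell^*}$ for all $h\le\ell^*$.
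\item[(iii)] If $(r,s,k)$ is exceptional and $\sigma=\ell^*+r+1$, then $D=B_{\ell^*}>A_{\ell^*}$ and $N_{\ell^*}(k)-N_{\ell^*}(\sigma)=D(k-\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\ell\ge s-r$, part (i) follows from~\eqref{eq:ends} and strict concavity.
For $\ell=s-r-1$ it is immediate, as $\Gamma_\ell\equiv m$ and $B_\ell=m/r>m/(k-s+r)=A_{\ell+1}$.

The last inequality and the definition of $\ell^*$ give $B_{\ell^*-1}>A_{\ell^*}$.
So the concave function $\Gamma_{\ell^*-1}(f)-A_{\ell^*}(k+r-f)$ vanishes at $f=\ell^*+r$ and is positive at $f=k$.
It is therefore negative at $f=\ell^*+r-1$, which means that $A_{\ell^*-1}<A_{\ell^*}$.
Hence $w_{\ell^*}=(k-\ell^*+1)A_{\ell^*-1}-(k-\ell^*)A_{\ell^*}\le A_{\ell^*}$, proving (ii).

In (iii), the strictly concave function $\Gamma_{\ell^*}(f)-B_{\ell^*}(k+r-f)$ vanishes at $\sigma$ and at $k>\sigma$, so it is negative at $\sigma-1$.
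Both claims follow.
\end{proof}

Call a family of $s$-sets \emph{$\ell$-peelable} if, for every non-empty subfamily $\mathcal H'$, there is an $r$-set $\rho$ such that the union of the members of $\mathcal H'$ containing $\rho$ is non-empty and has at most $\ell+r$ elements.
The bound in the next lemma is the one in the upper bound theorem of Kalai~\cite{Kalai} and Eckhoff~\cite{Eckhoff}.
Our hypothesis is different, but the proof uses Kalai's exterior algebra method; see also~\cite{AlonKalai}.

\begin{lemma}\label{lem:peel}
An $\ell$-peelable family $\mathcal H$ of $s$-subsets of $[f]$, where $f\ge\ell$, has at most $N_\ell(f)$ members.
\end{lemma}

\begin{proof}
Let $U\subseteq\mathbb R^f$ be a subspace of dimension $f-\ell$ that meets every $\ell$-dimensional coordinate subspace trivially.
Let $I_a^b\subseteq\bigwedge^b\mathbb R^f$ be the span of the wedge products with at least $a$ factors in $U$.
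Extending a basis of $U$ to a basis of $\mathbb R^f$ shows that $I_{r+1}^s$ has codimension $N_\ell(f)$.
Contraction with any linear functional sends $I_a^b$ into $I_{a-1}^{b-1}$.

For an $s$-set $e$, let $x_e$ be the wedge product of the standard basis vectors indexed by $e$.
If $|\mathcal H|>N_\ell(f)$, then $I_{r+1}^s$ contains a non-zero combination $y=\sum_{e\in\mathcal H}c_ex_e$.
Take an $r$-set $\rho$ as in the definition, for $\mathcal H'=\{e:c_e\ne0\}$.
Contracting $y$ with the $r$ coordinate functionals indexed by $\rho$ gives a non-zero element of $I_1^{s-r}\cap\bigwedge^{s-r}\mathbb R^Z$, for some $Z\subseteq[f]$ with $|Z|\le\ell$.
But the natural map to $\bigwedge^{s-r}(\mathbb R^f/U)$ vanishes on $I_1^{s-r}$ and is injective on $\bigwedge^{s-r}\mathbb R^Z$, a contradiction.
\end{proof}

We also need to count extensions in $G_t$.
The arguments are those used for binomial random graphs by Spencer~\cite{Spencer} and by Janson, Oleszkiewicz and Ruci\'nski~\cite{JOR}.
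We use the sunflower lemma~\cite{ER}: any family of more than $k!(q-1)^k$ sets of size $k$ has $q$ members whose pairwise intersections are all equal.

\begin{lemma}\label{lem:ext}
Let $d>0$ and $\beta\ge0$ be constants, let $p_0=n^{-1/d}$ and $\Lambda=n^\beta$, and let $t\le p_0\binom nr$.
Fix a strategy, disjoint sets $V_1,\dots,V_k$, a set $S\subseteq[k]$ and a family $\mathcal E$ of $s$-subsets of $[k]$.
For $S\subseteq F\subseteq[k]$, let $a(F)$ be the number of members of $\mathcal E$ not contained in $F$, and let $\lambda_F=n^{k-|F|}p_0^{a(F)}$.
Suppose that $\lambda_F\le\Lambda$ for all such $F$, with strict inequality unless $F\in\{S,[k]\}$.

Then a.a.s.\ every map on $S$ has $O(\Lambda)$ extensions $\varphi$ to $[k]$ with $\varphi(e)\in G_t$ for all $e\in\mathcal E$, unless $S\ne[k]$ and $\lambda_S=\Lambda=1$.
In that case, the bound is $O(L)$.
\end{lemma}

\begin{proof}
All the quantities involved are fixed powers of $n$, so each strict inequality holds with a factor $n^{c}$ to spare, for some constant $c>0$.
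Distinct edges are created in distinct rounds, and each contains the set offered in its round.
Hence any $a$ given $s$-sets all belong to $G_t$ with probability at most $(2^sp_0)^a$.
We may assume that $S\neq[k]$.

Suppose that $\beta>0$.
Fix a map on $S$, let $Z$ count its extensions as in the statement, and let $q=\lceil\log n\rceil$.
Expand $\EE[Z^q]$ as a sum over $q$-tuples of maps, chosen one at a time.
Given the earlier maps, let $F$ consist of $S$ and all points at which the next map agrees with an earlier one.
For given $F$, this map has at most $q^{|F\setminus S|}n^{k-|F|}$ choices and requires at least $a(F)$ new edges.
Since $\lambda_{[k]}=1$, we get
\[
 \EE[Z^q]\le\Bigl(2^{sm}\sum_F q^{|F\setminus S|}\lambda_F\Bigr)^q\le(C\Lambda)^q
\]
for a constant $C$.
So $\PP[Z>\mathrm e^{k+1}C\Lambda]\le n^{-k-1}$, and a union bound finishes this case.

Now let $\beta=0$, and let $S\subseteq F\subsetneq[k]$.
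The probability that some map on $S$ has $q$ extensions that agree on $F$ and pairwise disagree everywhere else is at most $n^k(2^{sm}\lambda_F)^q/q!$.
This is $o(1)$ for a large constant $q$ if $\lambda_F<1$, and for some $q=O(L)$ if $\lambda_F=1$.
By the sunflower lemma, a.a.s.\ every map on $S$ has only $O(1)$ extensions taking a given value at a given point outside $S$.
Now take a maximal family of extensions that pairwise disagree everywhere outside $S$.
It has size $O(1)$ if $\lambda_S<1$, and size $O(L)$ otherwise.
Every extension agrees with one of its members at a point outside $S$, which gives the claim.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We prove one lower bound for each value of $\ell$.

\begin{theorem}\label{thm:lower}
Let $s-r-1\le\ell\le k-r-1$ and $d=\min\{A_{\ell+1},B_\ell\}$, and let $t=o(n^{r-1/d})$.
If $\ell\le k-r-2$ and $A_{\ell+1}=B_\ell$, assume further that $t=o(n^{r-1/d}L^{-1/(rd)})$.
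Then under every strategy $G_t$ a.a.s.\ contains no copy of $K_k^{(s)}$.
\end{theorem}

This implies the first half of Theorem~\ref{thm:main}.
If $D=A_{\ell^*}$, take $\ell=\ell^*-1$ and use Lemma~\ref{lem:numbers}(ii).
Otherwise, take $\ell=\ell^*$.

The idea is that each $r$-set is offered only boundedly many times, so the offered part of an edge essentially determines the rest of it.
As the edges of a clique appear, larger and larger parts of it become determined by $r$ of their vertices.
We count copies of the first such part that has more than $\ell+r$ vertices, and then extend them to the whole clique.

Fix a strategy, and put $p=t/\binom nr$ and $p_0=n^{-1/d}$, so that $p=o(p_0)$.
For a large constant $C$ we have $n^rp^C=o(1)$, so a.a.s.\ no $r$-set is offered more than $C$ times.

A given $k$-set is a transversal of a uniformly random partition $[n]=V_1\cup\dots\cup V_k$ with probability at least $k^{-k}$.
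It therefore suffices to show, for an arbitrary partition, that a.a.s.\ no transversal spans a clique.
Fix a partition.
Fix also an ordering $e_1,\dots,e_m$ of the $s$-subsets of $[k]$ and $r$-sets $\rho_i\subseteq e_i$; there are $O(1)$ choices for these.

For $S\subseteq[k]$ and $0\le i\le m$, let $m_i(S)$ be the number of indices $j\le i$ with $e_j\subseteq S$.
An \emph{$(S,i)$-copy} is a map $\varphi$ on $S$ such that, for each of these indices $j$, there is a round in which $\varphi(\rho_j)$ is offered and $\varphi(e_j)$ is added, with these rounds increasing in $j$.
Let $X(S,i)$ be the number of $(S,i)$-copies at time $t$.
Our task is to show that a.a.s.\ $X([k],m)=0$.
The basic step is the last-edge estimate of~\cite{AEPS}, in the following form.

\begin{lemma}\label{lem:last}
Suppose that $\rho_i\subseteq S$ and $X(S,i-1)=\OP(K)$.
Then there are $\OP(pK)$ maps $\varphi$ on $S$ such that $\varphi(\rho_i)$ is offered after $\varphi$ has become an $(S,i-1)$-copy.
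In particular, if $e_i\subseteq S$, then $X(S,i)=\OP(pK)$.
\end{lemma}

\begin{proof}
List the $(S,i-1)$-copies in order of appearance, breaking ties in a fixed way.
Given the history up to the appearance of a copy $\varphi$, the set $\varphi(\rho_i)$ is offered later with probability at most $p$.
So, for any constant $C'$, the expected number of such maps among the first $\lfloor C'K\rfloor$ copies is at most $C'Kp$.
Now apply Markov's inequality.
\end{proof}

For $T\subseteq[k]$ and an $r$-set $\rho\subseteq T$, let $\cl_i^T(\rho)$ be the smallest set $S\supseteq\rho$ with the following property: if $j\le i$, $e_j\subseteq T$ and $\rho_j\subseteq S$, then $e_j\subseteq S$.
We omit $T$ when $T=[k]$.
From the definition,
\begin{equation}\label{eq:exchange}
 \text{if $j\le i$ and $\rho\subseteq e_j\subseteq T$, then }\ \cl_i^T(\rho_j)\supseteq e_j\cup\cl_i^T(\rho).
\end{equation}
A set $S$ is \emph{$i$-generated} if $S=\cl_i^S(\rho)$ for some $r$-set $\rho$.
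Every set of the form $\cl_i^T(\rho)$ is $i$-generated.

\begin{lemma}\label{lem:jump}
Let $T\subseteq[k]$, $i\in[m]$ and $z\in\mathbb N$.
Suppose that all sets $\cl_{i-1}^T(\rho)$ have at most $z$ elements, but some set $\cl_i^T(\rho)$ has more.
Then there is an $r$-set $\rho\subseteq T$ such that $S'=\cl_{i-1}^T(\rho)$ and $S=\cl_i^T(\rho)$ satisfy the following.
\begin{enumerate}
\item[(i)] We have $|S|>z$ and $e_i\subseteq S$.
\item[(ii)] If $j<i$ and $\rho\subseteq e_j\subseteq T$, then $e_j\subseteq S'$.
\item[(iii)] If $X(S',i-1)=\OP(K)$, then $X(S,i)=\OP(pK)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the $r$-sets $\rho$ with $|\cl_i^T(\rho)|>z$, choose one for which $S'$ is largest.
Since $S\ne S'$, we must have $\rho_i\subseteq S'$ and $e_i\subseteq S$.
For $j$ as in (ii), the set $\rho_j$ was also a possible choice, by~\eqref{eq:exchange}, and $\cl_{i-1}^T(\rho_j)\supseteq e_j\cup S'$.
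Thus (ii) follows from maximality.

For (iii), the restriction of an $(S,i)$-copy to $S'$ is one of the $\OP(pK)$ maps counted in Lemma~\ref{lem:last}.
The set $S$ is obtained from $S'$ by repeatedly adding a set $e_j$, with $j\le i$, for which $\rho_j$ is already present.
A.a.s.\ each such step leaves at most $C$ choices for the image of $e_j$.
So each restriction comes from at most $C^m$ copies.
\end{proof}

\begin{lemma}\label{lem:count}
If $S$ is $i$-generated, then $X(S,i)=\OP\bigl(n^rp^{m_i(S)-W(|S|)}\bigr)$.
\end{lemma}

\begin{proof}
We use induction on $i$.
If $i=0$, then $|S|=r$ and $W(r)=0$, so the bound is trivial.
Let $i\ge1$.
If $e_i\not\subseteq S$, the statement is the same as for $i-1$.
If $e_i\subseteq S$ and $S$ is $(i-1)$-generated, it follows from Lemma~\ref{lem:last}.

In the remaining case, apply Lemma~\ref{lem:jump} with $T=S$ and $z=|S|-1$.
By part (iii) and induction,
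\begin{equation}\label{eq:root}
 X(S,i)=\OP\bigl(n^rp^{1+m_{i-1}(S')-W(|S'|)}\bigr).
\end{equation}
By part (ii), a set $e_j$ with $j<i$ that lies in $S$ but not in $S'$ cannot contain $\rho$.
Hence $m_{i-1}(S)-m_{i-1}(S')\le W(|S|)-W(|S'|)$, and the exponent of $p$ in~\eqref{eq:root} is at least $m_i(S)-W(|S|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By~\eqref{eq:exchange}, a largest set of the form $\cl_m(\rho)$ contains every $s$-set containing $\rho$, so it equals $[k]$.
Hence there is a least index $i$ for which some $\cl_i(\rho)$ has more than $\ell+r$ elements, and $i\ge1$.
Apply Lemma~\ref{lem:jump} with $T=[k]$ and $z=\ell+r$ to obtain $\rho$, $S'$ and $S$.
By Lemma~\ref{lem:count} applied to $S'$, these sets satisfy~\eqref{eq:root}.

We claim that every $F$ with $S\subseteq F\subseteq[k]$ satisfies
\begin{equation}\label{eq:few}
 m_{i-1}(F)-m_{i-1}(S')+W(|S'|)+\binom{\ell}{s-r}\le N_\ell(|F|).
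\end{equation}
Fix an $\ell$-set $Z\subseteq F\setminus\rho$, and consider the following three families:
\begin{align*}
 \mathcal H_1&=\{e: |e|=s,\ \rho\subseteq e\subseteq\rho\cup Z\},\\
 \mathcal H_2&=\{e_j: j<i,\ e_j\subseteq F,\ e_j\not\subseteq S'\},\\
 \mathcal H_3&=\{e: |e|=s,\ e\subseteq S',\ \rho\not\subseteq e\}.
\end{align*}
By Lemma~\ref{lem:jump}(ii), no member of $\mathcal H_2$ contains $\rho$.
So the families are disjoint, and their total size is the left-hand side of~\eqref{eq:few}.
By Lemma~\ref{lem:peel}, it is enough to show that their union is $\ell$-peelable.

Let $\mathcal H'$ be a non-empty subfamily of the union.
If $\mathcal H'$ meets $\mathcal H_1$, use the $r$-set $\rho$.
If $\mathcal H'\subseteq\mathcal H_3$, use any $r$-subset of a member, as $|S'|\le\ell+r$.
Otherwise, choose $e_j\in\mathcal H'\cap\mathcal H_2$ with $\cl_{i-1}(\rho_j)$ largest.
We have $\rho_j\not\subseteq S'$, since $e_j\not\subseteq S'$.
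So all members of $\mathcal H'$ containing $\rho_j$ belong to $\mathcal H_2$.
By~\eqref{eq:exchange} and maximality, they all lie in $\cl_{i-1}(\rho_j)$, which has at most $\ell+r$ elements.
This proves~\eqref{eq:few}.

Now put
\[
 b=m-i+1+m_{i-1}(S')-W(|S'|),\qquad \Lambda=n^{-r}p_0^{-b},\qquad \mathcal E=\{e_1,\dots,e_{i-1}\}.
\]
In the notation of Lemma~\ref{lem:ext}, we have $a(F)=i-1-m_{i-1}(F)$.
By~\eqref{eq:few} and Lemma~\ref{lem:numbers}(i),
\begin{equation}\label{eq:chain}
 b+a(F)\ge\Gamma_\ell(|F|)\ge d(k+r-|F|).
\end{equation}
This says that $\lambda_F\le\Lambda$, and the inequality is strict for $F\notin\{S,[k]\}$.
Taking $F=[k]$ gives $b\ge rd$ and $\Lambda\ge1$.
So Lemma~\ref{lem:ext} applies, and a.a.s.\ $X([k],i)=O(\Lambda')X(S,i)$, where $\Lambda'$ is $\Lambda$ or $L$ as specified there.
Using~\eqref{eq:root}, and then Lemma~\ref{lem:last} for each of the remaining $m-i$ edges, we obtain
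\[
 X([k],m)=\OP\bigl(n^rp^b\Lambda'\bigr)=\OP\bigl((p/p_0)^b\Lambda'/\Lambda\bigr).
\]

If $\Lambda'=\Lambda$, this bound tends to $0$.
Otherwise $S\ne[k]$, and equality holds throughout~\eqref{eq:chain} for both $F=S$ and $F=[k]$.
This forces $|S|=\ell+r+1<k$, $A_{\ell+1}=B_\ell$ and $b=rd$.
The bound is then $(p/p_0)^{rd}L$, which tends to $0$ by our additional assumption on $t$.
In both cases, a.a.s.\ $X([k],m)=0$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

We now give strategies that match the lower bound.

\begin{theorem}\label{thm:upper}
Let $\tau$ be as in Theorem~\ref{thm:main}.
If $t=\omega(\tau)$, then under some strategy $G_t$ a.a.s.\ contains a copy of $K_k^{(s)}$.
\end{theorem}

In this section, $\ell=\ell^*$ and $N=N_\ell$.
For an $s$-set $e\subseteq[k]$, let $\rho(e)$ consist of its $r$ largest elements, and let the \emph{level} of $e$ be $\max(e\setminus\rho(e))$.
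We call $e$ \emph{early} if its level is at most $\ell$, and \emph{late} otherwise.
There are $M=m-N(k)$ late sets, and for each of them $\rho(e)$ is disjoint from $[\ell]$.
We shall use the following fact repeatedly: if $[\ell]\subseteq F\subseteq[k]$, then an early set $e$ has $\rho(e)\subseteq F$ exactly when $e\subseteq F$, and there are $N(|F|)$ such sets.

Builder may use private randomness, since it can be fixed afterwards by averaging.
She plays one phase for each $s$-set $e\subseteq[k]$, in non-decreasing order of level.
The lengths of the phases are independent Poisson variables with mean $t/(2m)$, so a.a.s.\ they sum to at most $t$.
Let $R_e$ be the family of $r$-sets offered in the phase of $e$.
The events $x\in R_e$, which we call \emph{offers}, are mutually independent, and each has the same probability $p$.
By using fewer rounds if necessary, we may assume that $p=\gamma n^{-1/D}$, where
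\begin{equation}\label{eq:gamma}
\begin{aligned}
 &\gamma\to\infty\ \text{ and }\ \gamma\le\log n &&\text{if $(r,s,k)$ is not exceptional,}\\
 &\gamma^{rD}L\to\infty\ \text{ and }\ \gamma\le1 &&\text{if $(r,s,k)$ is exceptional.}
\end{aligned}
\end{equation}

Let $\eps\ge1/\log n$ tend to $0$ sufficiently slowly.
Choose disjoint sets $V_1,\dots,V_k\subseteq[n]$ with
\[
 |V_h|=\begin{cases}
 1&\text{if }h\le s-r,\\
 \lfloor\eps p^{-w_h}\rfloor&\text{if }s-r<h\le\ell,\\
 \lfloor n/k\rfloor&\text{if }h>\ell.
 \end{cases}
\]
This is possible by Lemma~\ref{lem:numbers}(ii) and (iii).
A map $\varphi$ \emph{fits} $e$ if $\varphi(\rho(e))\in R_e$.
A map on $[k]$ is \emph{ready} if it fits all early sets, and \emph{complete} if it fits all $m$ sets.
A complete map $\varphi$ yields a clique provided that Builder extends each $\varphi(\rho(e))$ to $\varphi(e)$ in the phase of $e$.

She finds the first $\ell$ values of $\varphi$ as follows.
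Let $\rho\subseteq[k]$ be an $r$-set and let $x$ be a map on $\rho$, which we identify with its image.
Put $x_0=x$.
For $1\le h\le\ell$ with $h<\min\rho$, let $x_h$ be the first extension of $x_{h-1}$ to $[h]\cup\rho$, in some fixed order, that fits all $w_h$ of the $s$-sets $e\subseteq[h]\cup\rho$ with $h\in e$ and $\rho\not\subseteq e$.
If there is none, $x_h$ is undefined.
Each of these sets $e$ has $h\in\rho(e)$, and so has level less than $h$.
Thus Builder knows $x_h$ before any phase of level at least $h$ begins.

Call a complete map $\varphi$ \emph{decodable} if, for all $\rho$ and $h$ as above, the map $(\varphi|_\rho)_h$ is a restriction of $\varphi$.

\begin{lemma}\label{lem:decode}
Let $\varphi$ be a map on $[k]$.
Condition on the occurrence of a set of offers that makes $\varphi$ complete and involves no vertex of $V_h\setminus\{\varphi(h)\}$ for any $h\le\ell$.
Then $\varphi$ is decodable with probability $1-O(\eps)$.
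\end{lemma}

\begin{proof}
If $\varphi$ is not decodable, then for some $\rho$ and some $h$ with $s-r<h\le\ell$, we can change $\varphi(h)$ to another vertex of $V_h$ and still fit the $w_h$ relevant sets.
This needs $w_h$ offers that contain the new vertex, and these are independent of the conditioning.
For given $\rho$ and $h$, the probability is thus at most $|V_h|p^{w_h}\le\eps$.
\end{proof}

To find complete maps we use the second moment method.
For $U\subseteq[k]$, let $\mu(U)$ be the number of $s$-sets $e$ with $\rho(e)\subseteq U$, and let $\Phi(U)=p^{\mu(U)}\prod_{h\in U}|V_h|$.
For $\ell+r\le f\le k$, let
\[
 Q(f)=n^{f-\ell}p^{N(f)+M-W(\ell+r)}.
\]
Then $\log Q$ is concave, and
\begin{equation}\label{eq:Q}
 Q(\ell+r)=(np^{B_\ell})^r,\qquad Q(k)=(np^{A_\ell})^{k-\ell},\qquad \frac{Q(k)}{Q(f)}=n^{k-f}p^{N(k)-N(f)}.
\end{equation}

\begin{lemma}\label{lem:Phi}
If $\mu(U)>0$, then $\Phi(U)=\Omega(\eps^k)\min\{1/p,\,Q(\ell+r),\,Q(k)\}$.
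If in addition $k\ge\ell+r+2$, then
\[
 \Phi(U)=\Omega(\eps^k)\min\{1/p,\ Q(\ell+r)/p,\ Q(\ell+r+1),\ Q(k)\}.
\]
\end{lemma}

\begin{proof}
Let $h$ be the least positive integer not in $U$.
Suppose that $h\le\ell$ and that $U$ contains an $r$-set $\rho$ with $\min\rho>h$.
Adding $h$ to $U$ increases $\mu(U)$ by at least $w_h$, because of the sets in the definition of $x_h$.
So it does not increase $\Phi(U)$.
Repeating this step, we reach one of two situations.

In the first, $U$ consists of $[i]$, for some $0\le i\le\ell$, and fewer than $r$ other elements.
Then $\rho(e)\subseteq U$ implies $e\subseteq U$, so $0<\mu(U)\le\binom{i+r-1}{s}$.
As $r\ge2$ and $i+r-1\ge s$, we have $\binom{i+r-1}{s}<W(i+r)=w_1+\dots+w_i$.
Hence $\Phi(U)=\Omega(\eps^k/p)$.

In the second, $[\ell]\subseteq U$ and $|U|\ge\ell+r$.
Then $\mu(U)\le N(|U|)+M$, so $\Phi(U)=\Omega(\eps^kQ(|U|))$.
If $k\ge\ell+r+2$, then the late sets $e$ do not all have the same $\rho(e)$, so for $|U|=\ell+r$ we gain a further factor $1/p$.
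Both claims now follow from the concavity of $\log Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
In the strategies below, Builder plays arbitrarily whenever no instruction can be carried out.

\medskip\noindent\textbf{Case 1.}
Suppose that $(r,s,k)$ is not exceptional.
By~\eqref{eq:gamma} and~\eqref{eq:Q}, the quantity $Q_0=\min\{Q(\ell+r),Q(k)\}$ tends to infinity.
Let $\kappa=\eps Q_0/Q(k)$.

\begin{strategy}\label{str:one}
Before play begins, \emph{select} each map on $[k]$ independently with probability $\kappa$.
In the phase of $e$, answer each offered map $x$ on $\rho(e)$ as follows.
\begin{enumerate}
\item If $e$ is early and has level $h$, add the edge $x_h(e)$.
\item If $e$ is late, take a selected ready map $\psi$ that extends $x_\ell$, and add $\psi(e)$.
\end{enumerate}
\end{strategy}

Let $Y$ count the selected complete maps.
Then $\EE[Y]=\Omega(\eps^k\kappa Q(k))=\Omega(\eps^{k+1}Q_0)\to\infty$.
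Two distinct maps that agree exactly on $U$ have $\mu(U)$ required offers in common, so Lemma~\ref{lem:Phi} gives
\[
 \frac{\operatorname{Var}(Y)}{\EE[Y]^2}\le\frac1{\EE[Y]}+\sum_{U:\,\mu(U)>0}\frac1{\Phi(U)}=o(1).
\]
Hence a.a.s.\ $Y\ge\EE[Y]/2$.

Condition on a given map $\varphi$ being selected and complete.
A \emph{rival} of $\varphi$ is another selected ready map that agrees with $\varphi$ on $[\ell]$ and on at least $r$ further points.
The expected number of rivals that agree with $\varphi$ exactly on a given set $F$ is at most
\[
 \kappa n^{k-|F|}p^{N(k)-N(|F|)}=\kappa Q(k)/Q(|F|)\le\eps.
\]
By this and Lemma~\ref{lem:decode}, with conditional probability $1-O(\eps)$ the map $\varphi$ is decodable and has no rival.
By Markov's inequality, a.a.s.\ fewer than $\EE[Y]/2$ of the maps counted by $Y$ fail this.
So a.a.s.\ some selected complete map $\varphi$ is decodable and has no rival, and Strategy~\ref{str:one} then adds every edge $\varphi(e)$.

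\medskip\noindent\textbf{Case 2.}
Suppose that $(r,s,k)$ is exceptional.
Let $\sigma=\ell+r+1<k$, $S=[\sigma]$ and $T=[k]\setminus S$.
Builder gains the logarithmic factor by favouring maps on $S$ that have unusually many ready extensions.

Lemma~\ref{lem:numbers}(iii) says that $N(k)-N(\sigma)=D|T|$.
By strict convexity, for $1\le u\le|T|$ we have
\begin{equation}\label{eq:slopes}
 N(\sigma-1+u)-N(\sigma-1)<N(\sigma+u)-N(\sigma)\le Du.
\end{equation}
Let $\nu=np^{N(\sigma)-N(\sigma-1)}$.
Then $Q(\sigma-1)=\gamma^{rD}$, $Q(\sigma)=\nu\gamma^{rD}$ and $Q(k)=\gamma^{D|T|}Q(\sigma)$.
By~\eqref{eq:gamma}, \eqref{eq:slopes} and Lemma~\ref{lem:Phi}, there is a constant $c>0$ such that
\begin{equation}\label{eq:slack}
 \nu\ge n^c,\qquad p\le n^{-c},\qquad\text{and}\qquad \Phi(U)\ge n^c\ \text{ whenever }\mu(U)>0.
\end{equation}
Also, since $\gamma\le1$ and $\log Q$ is concave,
\begin{equation}\label{eq:ratios}
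 Q(k)/Q(\sigma-1)\le\nu,\qquad\text{and}\qquad Q(k)/Q(f)\le1\ \text{ for }\sigma\le f\le k.
\end{equation}

Let $\eta>0$ be a constant that is small compared with $c$, and put $q=\lfloor\eta L\rfloor$.
Note that $(\log n)^{q}\le n^{\eta}$ and $2^{kq}=n^{o(1)}$.
For each $h\in T$, fix disjoint sets $V_{h,1},\dots,V_{h,q}\subseteq V_h$ of size $n'=\lfloor n/(kq)\rfloor$.
A \emph{flower} is a sequence $\Psi=(\varphi_1,\dots,\varphi_q)$ of maps on $[k]$, its \emph{petals}, which agree on $S$ and satisfy $\varphi_b(h)\in V_{h,b}$ for all $h\in T$ and $b\in[q]$.
Set
\[
 \pi=(n')^{|T|}p^{D|T|}\ge(\log n)^{-O(1)},\qquad \kappa=\frac{\eps}{\nu\pi^q}\le\frac{n^{O(\eta)}}{\nu}<1.
\]
Every late set $e\subseteq S$ has $\rho(e)=\rho_0$, where $\rho_0=\{\ell+2,\dots,\sigma\}$.
Fix one such set $e_0$, and let its phase be the first late phase.

\begin{strategy}\label{str:two}
Select each flower independently with probability $\kappa$.
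Call a flower \emph{active} if it is selected and all its petals are ready.
In the phase of $e$, answer each offered map $x$ on $\rho(e)$ as follows.
\begin{enumerate}
\item If $e$ is early and has level $h$, add the edge $x_h(e)$.
\item If $e$ is late, take a petal $\psi$ of an active flower such that $\psi$ extends $x_\ell$, and add $\psi(e)$.
When $e\not\subseteq S$, consider only petals that fit $e_0$.
\end{enumerate}
\end{strategy}

Let $Y$ count the pairs $(\Psi,a)$ such that $\Psi$ is active and its $a$-th petal is complete.
Then
\[
 \EE[Y]=\Omega\bigl(\eps^kq\kappa\pi^qQ(\sigma)\bigr)=\Omega\bigl(\eps^{k+1}q\gamma^{rD}\bigr)\to\infty.
\]
To bound the variance, consider two pairs $(\Psi,a)$ and $(\Psi',a')$.
Those with $\Psi=\Psi'$ contribute at most $(1+qp)\EE[Y]$.
For $\Psi\ne\Psi'$, let $U_b$ be the set on which their $b$-th petals agree; there are $n^{o(1)}$ possible sequences $(U_1,\dots,U_q)$.
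We need only consider pairs that have a required offer in common.
If $\mu(U_a)>0$, put $b^*=a$.
Otherwise no offer for a late set is shared, and we take any $b^*$ with $\mu(U_{b^*})>0$.
By~\eqref{eq:slopes}, the number of shared offers is at most $\mu(U_{b^*})+D\sum_{b\ne b^*}|U_b\cap T|$.
Since $n'p^D\ge(\log n)^{-O(1)}$, it follows from~\eqref{eq:slack} that each sequence contributes at most $n^{O(\eta)-c}\,\EE[Y]^2$.
Hence $\operatorname{Var}(Y)=o(\EE[Y]^2)$, and a.a.s.\ $Y\ge\EE[Y]/2$.

Now condition on a given pair $(\Psi,a)$ being counted by $Y$, and let $\varphi$ be the $a$-th petal of $\Psi$.
By Lemma~\ref{lem:decode}, $\varphi$ is decodable with probability $1-O(\eps)$.
If it is, then Strategy~\ref{str:two} adds every edge $\varphi(e)$, unless there is an active flower $\Psi'\ne\Psi$ of one of the following two kinds.

\emph{First kind: $\Psi'$ agrees with $\Psi$ on $S\setminus\{\ell+1\}$, but not at $\ell+1$.}
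In the expected number of such flowers, selection gives a factor $\kappa$.
The value at $\ell+1$ and the new offers inside $S$ give a factor at most $\nu$.
A petal that agrees with the corresponding petal of $\Psi$ on exactly $u$ given points of $T$ gives a factor at most
\[
 \pi\,(n')^{-u}p^{-(N(\sigma-1+u)-N(\sigma-1))}.
\]
This equals $\pi$ for $u=0$, and is $\pi n^{-\Omega(1)}$ for $u\ge1$ by~\eqref{eq:slopes}.
So the expectation is at most $\kappa\nu\pi^q(1+n^{-\Omega(1)})^q=O(\eps)$.

\emph{Second kind: a petal of $\Psi'$ fits $e_0$ and agrees with $\varphi$ on $[\ell]\cup\rho(e)$, for some late $e\not\subseteq S$.}
As $\rho(e)$ meets $T$, this is the $a$-th petal.
Let $F$ be the set on which it agrees with $\varphi$.
If $|F|\ge\sigma$, this petal gives a factor at most $1$ in the expectation, by~\eqref{eq:ratios}.
Otherwise $F=[\ell]\cup\rho(e)$ does not contain $\rho_0$, so fitting $e_0$ needs a new offer, and the factor is at most $p\nu$.
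Now consider any other petal, and let $F'\subseteq T$ be the set of points of $T$ at which it agrees with its counterpart in $\Psi$.
Its values on $T\setminus F'$ and the offers meeting them give a factor at most $Q(k)/Q(\sigma+|F'|)\le1$.
Summing over all agreement sets and using~\eqref{eq:slack}, the expectation is at most
\[
 n^{o(1)}\kappa(1+p\nu)\le n^{O(\eta)}(1/\nu+p)=o(1).
\]

So, with conditional probability $1-o(1)$, Builder adds every edge $\varphi(e)$.
Markov's inequality completes the proof as in Case~1.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:large}]
For every $\ell$ we have $(k-\ell)A_\ell\le\binom ks-\binom\ell s\le(k-\ell)\binom{k-1}{s-1}$.
Hence $D\le\max\{A_{\ell^*},A_{\ell^*+1}\}\le\binom{k-1}{s-1}$.
Theorems~\ref{thm:lower} and~\ref{thm:upper} together show that $D\ge\min\{A_{\ell+1},B_\ell\}$ whenever $s-r\le\ell\le k-r-1$.
Take $\ell=k-\lceil k/\log k\rceil$.
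Then $rB_\ell\ge\binom{k-\ell}{r+1}\binom{\ell}{s-r-1}=\omega(k^{s-1})$, and
\[
 A_{\ell+1}\ge\frac{k-\ell-r-1}{k-\ell-1}\binom{\ell}{s-1}=(1-o(1))\binom{k-1}{s-1}.\qedhere
\]
\end{proof}

\section{Concluding remarks and open problems}

\subsection{Lower bounds}

We have not determined $\tau^{(r)}(H)$ for general $H$.
The counting in Section~\ref{sec:lower} can be applied to any hypergraph, but Lemma~\ref{lem:peel} measures a peelable family against the complete hypergraph and may be wasteful for sparser $H$.
The exceptional cliques show that a general answer cannot consist of powers of $n$ alone.

\begin{problem}
Let $2\le r<s$.
Does every $s$-uniform hypergraph have a threshold of the form $n^{\alpha+o(1)}$ with $\alpha$ rational?
\end{problem}

\subsection{Upper bounds}

Strategy~\ref{str:two} is needed only when $B_{\ell^*}=A_{\ell^*+1}$, which is a Diophantine condition.
For $(r,s)=(2,3)$, writing $x=k-\ell^*$ and $y=k+\ell^*$, it reads $3y^2=x(2x^2-3x+4)$.
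By Siegel's theorem this elliptic curve has finitely many integer points, so only finitely many $3$-uniform cliques are exceptional.
We do not know what happens when $r$ and $s$ may vary.

\begin{problem}
Are there infinitely many exceptional triples $(r,s,k)$?
\end{problem}

\end{document}
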